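\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline M}
\newcommand{\Qbar}{\overline Q}
\newcommand{\Ybar}{\overline Y}
\newcommand{\wl}{\omega^{\log}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}

\title{Tropical compactification for relative maps to $\mathbb P^1$ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
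Cavalieri, Markwig, and Ranganathan showed that the space of genus $0$ rubber maps to $\PP^1$ is a sch\"on tropical compactification. We treat every genus and any number of relative points. If the ramification divisor is recorded along with the source curve, the space of covers always has a sch\"on, simplicial, modular compactification. For two relative points, this resolves the main component of the space of rubber maps. We also determine exactly when the space of covers is already sch\"on in $M_{g,n}$. A double ramification locus is sch\"on if and only if the genus is at most $1$, or the degree is at most $2$, or the genus is $2$ and the profile has at most three parts or equals $(a,a,-a,-a)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Main results}
Let $g\geq0$, $d\geq1$ and $k\geq2$. Let $\bm x=(x_1,\dots,x_n)$ be a vector of nonzero integers, with a partition $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_k$ such that $\sum_{i\in I_j}|x_i|=d$ for every $j$, and $x_i<0$ exactly when $i\in I_k$. A \emph{cover of type $\bm x$} is a map $f:C\to\PP^1$ from a smooth connected $n$-pointed complex curve, such that
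\[
f^*q_j=\sum_{i\in I_j}|x_i|\,p_i
\]
for some points $q_1,\dots,q_{k-1}$ and $q_k=\infty$. Assume $2g-2+n>0$, and write $M_g(\bm x)$ for the stack of genus $g$ covers of type $\bm x$, up to automorphisms of the target. It is a smooth closed substack of $M_{g,n}$. For $k=2$ it is the space of rubber maps from smooth curves, also called the double ramification locus.

The main theorem of Cavalieri, Markwig, and Ranganathan~\cite{CMR} concerns the case $g=0$, $k=2$. It provides a simplicial fan, which is a moduli space of tropical maps, such that the closure of $M_0(\bm x)$ in its toric variety is sch\"on and is a moduli space of algebraic maps. We prove a theorem of this form for all $g$ and $k$.

The unmarked ramification points of a cover form a divisor $R$ of degree $r=2g-2+n-\sum x_i$. Recording $R$ embeds $M_g(\bm x)$ in the stack $\Qbar$ of pointed nodal curves with $r$ unordered light points. This stack is toroidal, and a fan $\Delta$ on it defines a toroidal stack $\Qbar(\Delta)$, which replaces the toric variety. A \emph{multi-scale map} is, roughly, a nodal curve whose components are arranged in levels, with a nonconstant rational function on each component. See Definitions~\ref{def:trop} and~\ref{def:ms}.

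\begin{theorem}\label{thm:main}
For all $g$ and $\bm x$, the tropical multi-scale maps with nonzero local Hurwitz numbers form a simplicial fan $\Delta_{g,\bm x}$ on $\Qbar$. The closure $\Mbar_g(\bm x)$ of $M_g(\bm x)$ in $\Qbar(\Delta_{g,\bm x})$ is proper, and is the moduli stack of multi-scale maps. This compactification is sch\"on: it meets every stratum transversally, in a smooth nonempty substack.
\end{theorem}

\begin{corollary}\label{cor:res}
A root construction along the boundary turns $\Mbar_g(\bm x)$ into a smooth proper stack in which the complement of $M_g(\bm x)$ is a normal crossings divisor. For $k=2$, the identity of $M_g(\bm x)$ extends to a morphism of coarse spaces from $\Mbar_g(\bm x)$ onto the closure of $M_g(\bm x)$ in the space of rubber stable maps.
\end{corollary}

The divisor $R$ plays no role in~\cite{CMR}, where the compactification is a toroidal modification of $\Mbar_{0,n}$. Our second theorem says exactly when it can be omitted.

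\begin{theorem}\label{thm:class}
The substack $M_g(\bm x)\subset M_{g,n}$ is sch\"on with respect to $\Mbar_{g,n}$ if and only if no cover of type $\bm x$ and genus $g-2$ has an unmarked point of ramification index at least $3$. For $k=2$, this holds exactly in the following cases:
\begin{enumerate}[\upshape(i)]
\item $g\leq1$;
\item $d\leq2$;
\item $g=2$, and either $n\leq3$ or $\bm x$ is a permutation of $(a,a,-a,-a)$.
\end{enumerate}
\end{theorem}

For instance, $M_2(3,-1,-1,-1)$ and $M_3(3,-3)$ are not sch\"on in the moduli space of curves. In genus $0$ there is no obstruction, and we obtain an honest toric variety for every $k$. Fix $\bm q=(q_1,\dots,q_k)$, and let $M_g(\bm x;\bm q)\subset M_g(\bm x)$ be the locus with this target configuration.

\begin{theorem}\label{thm:zero}
The combinatorial types of genus $0$ stable maps of type $\bm x$ to $\PP^1$ relative to $\bm q$, with rubber target if $k=2$, index the cones of a simplicial fan $\Sigma_{\bm x}$ for the intrinsic torus of $M_{0,n}$. The closure of $M_0(\bm x;\bm q)$ in the toric variety $X(\Sigma_{\bm x})$ is a sch\"on tropical compactification. It is isomorphic to the normalization of the coarse space of these relative stable maps.
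\end{theorem}

The case $k=2$ is \cite[Theorem 1]{CMR}, with the moduli space taken in its normalized form.

\subsection{Context and motivation}

\subsubsection{Earlier extensions}
Ranganathan~\cite{R17} extended the theorem of~\cite{CMR} to genus $0$ maps to toric varieties. Ranganathan, Santos-Parker, and Wise~\cite{RSW} constructed a toroidal compactification for genus $1$ maps to toric varieties. The case $g=1$, $k=2$ of Theorem~\ref{thm:class} is essentially theirs. The targets with $k\geq3$ are not toric pairs. For genus $2$ maps to projective space, Battistella and Carocci~\cite{BC} desingularize the main component after enlarging the logarithmic structure. Theorem~\ref{thm:class} shows that some such enlargement is unavoidable for relative maps to $\PP^1$.

Ulirsch and Zakharov~\cite{UZ} describe the tropicalization of a double ramification locus in $M_{g,n}^{\trop}$ by means of local Hurwitz numbers. They suggest studying these loci through Tevelev's theory of tropical compactification~\cite{Tev}.

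\subsubsection{Hurwitz spaces and differentials}
If all of the ramification is prescribed, smooth compactifications are known. One is given by twisted admissible covers~\cite{ACV}. Another was constructed by Benirschke, Dozier, and Grushevsky~\cite{BDG} inside the space of multi-scale differentials~\cite{BCGGM}. In both, a collision of ramification points is pushed to the boundary, so these spaces compactify only an open part of $M_g(\bm x)$. Benirschke~\cite{Ben} describes the points of the closure of a double ramification locus in $\Mbar_{g,n}$, and asks for a smooth modular compactification built by such methods. Theorem~\ref{thm:main} gives one whose interior is the whole of $M_g(\bm x)$.

We borrow several ideas. Level graphs come from~\cite{BCGGM}, and their logarithmic description from~\cite{MW,CGHMS}. Cutting out covers by the periods of $df$, one level at a time, is the method of~\cite{Ben,BDG}. The results of those papers require fixed orders for all zeros of $df$, so we give a direct proof. Theorem~\ref{thm:class} uses a logarithmic form of Vakil's decomposition of the deformations of a map to a curve into local factors~\cite[Section 4]{Vak00}.

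\subsection{Limits and future directions}
In higher genus one cannot ask for a toric ambient space. The coarse space of $M_g(2,-2)$ is $M_{0,2g+2}/S_{2g}$, whose units modulo constants have rank one, so it embeds in no torus for $g\geq2$. Nor can Theorem~\ref{thm:main} extend to all toric targets, since spaces of smooth curves in projective space can be singular~\cite{Vak06}. Membership in $\Delta_{g,\bm x}$ is a finite computation in symmetric groups. We do not give a closed numerical criterion, which is the subject of the Hurwitz existence problem.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and put $A=\CC[[t]]$. Logarithmic structures are fine and saturated.

Let $\mathcal X$ be a smooth proper Deligne--Mumford stack with normal crossings boundary. It is covered by \'etale charts $V$ with smooth maps $s=(s_e):V\to\mathbb A^E$, such that the boundary is $\prod s_e=0$. Put $\TT=\mathbb G_m^E$. A \emph{fan $\Delta$ on $\mathcal X$} is a choice of finite rational fans contained in the orthants $\RR^E_{\geq0}$, compatible with change of chart. For a cone $\sigma$, let $U_\sigma$ be its affine toric variety and $O_\sigma$ the closed orbit. The schemes $V\times_{\mathbb A^E}U_\sigma$ glue to a separated toroidal stack $\mathcal X(\Delta)\to\mathcal X$. Its \emph{strata} are the preimages of the orbits.

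A closed substack of $\mathcal X(\Delta)$ is \emph{transverse} if, in each chart, it is smooth over $[U_\sigma/\TT]$. It is then analytically locally the product of a smooth space and a toric variety. In particular it is normal, its interior is dense, and its intersections with the strata are smooth. By the implicit function theorem, a subspace cut out by $c$ equations is transverse near a point if its intersection with the stratum through that point is smooth of codimension $c$ in the stratum.

Let $Y$ be a smooth closed substack of the interior of $\mathcal X$. We call $Y$ \emph{sch\"on} if its closure in some $\mathcal X(\Delta)$ is proper and transverse. An \emph{arc} is a map $y:\Spec A\to\mathcal X$ with generic point in $Y$. Lift $y$ to a chart, and let $B_y$ be the completed local ring at $(y(0),1,0)$ of the smooth $A$-scheme
\begin{equation}\label{eq:By}
\{(v,a,t)\in V\times\TT\times\Spec A\ :\ s(v)=a\cdot s(y(t))\}.
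\end{equation}
Let $Y_y\subset\Spec B_y$ be the closure of the preimage of $Y$. It is reduced and flat over $A$, and its formation commutes with finite extensions $A\subset\CC[[t^{1/N}]]$. The following is a toroidal form of the criterion by initial degenerations~\cite{HK}.

\begin{lemma}\label{lem:crit}
If $Y_y$ is formally smooth over $A$ for every convergent arc $y$, then $Y$ is sch\"on.
\end{lemma}

\begin{proof}
We use Tevelev's flattening theorem \cite{Tev}, in the generality of \cite[Section 12]{Gub}. For any closed subscheme of a torus $T$, there is a complete fan with the following property: if a cone $\sigma$ lies in one of its cones, then the closure of the subscheme in $U_\sigma$ is flat over $[U_\sigma/T]$.

Cover $\mathcal X$ by finitely many charts $V$, each closed in some torus $T'$. Apply the theorem to the preimage of $Y$, which is closed in $\TT\times T'$. Let $\Delta$ subdivide every orthant by all hyperplanes with integer coefficients of absolute value at most $N$. These subdivisions are compatible, and $\mathcal X(\Delta)$ is proper. For large $N$, the closure $\Ybar$ is flat over $[U_\sigma/\TT]$ in each chart.

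Given a closed point $b\in\Ybar$, choose a convergent arc $y$ with limit $b$. Pull back the chart and $\Ybar$ along $y:\Spec A\to[U_\sigma/\TT]$. The chart becomes~\eqref{eq:By}. The pullback of $\Ybar$ is flat over $A$, so it is the closure of the preimage of $Y$, and its completion is $Y_y$. Hence the flat map $\Ybar\to[U_\sigma/\TT]$ has smooth fibre at $b$, and is smooth there.
\end{proof}

\section{Covers and their ramification divisors}

\subsection{Moduli spaces}
The stack $M_g(\bm x)$ is the closed substack of $M_{g,n}$ where the $k$ divisors $\sum_{I_j}|x_i|p_i$ lie in a pencil. Deformations of a cover over a given deformation of its target are unobstructed. So $M_g(\bm x)$ is smooth of dimension $r+k-3$, and $M_g(\bm x;\bm q)$ is also smooth. We will often alter a branched cover topologically and appeal to the Riemann existence theorem without comment.

Let $\Qbar=\Qbar_{g,n,r}$ parametrize $n$-pointed nodal curves of genus $g$ with an effective divisor $R$ of degree $r$. We require that $R$ avoid the nodes and markings, and that $\wl(\varepsilon R)$ be ample for all small $\varepsilon>0$, where $\wl=\omega(\sum p_i)$. The divisor $R$ need not be reduced. This is the stack of stable quotients with target $\mathbb G(1,1)$, and it is a proper Deligne--Mumford stack~\cite{MOP}. It is smooth over the stack of prestable curves, so the singular curves form a normal crossings divisor. The residual ramification divisor gives a closed embedding of $M_g(\bm x)$ in the interior of $\Qbar$.

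\subsection{Periods}
Orders of differentials are always taken as sections of $\wl$. Thus a cover has $\operatorname{div}(df)=R+\sum x_ip_i$.

Let $Q$ be the deformation space of a smooth object $(C,(p_h),R)$ of some $\Qbar_{g',n',r'}$. Fix nonzero integers $\kappa_h$, at least one negative, with sum $2g'-2+n'-r'$. Put $P^\pm=\{p_h:\pm\kappa_h>0\}$. Let $\Omega\to Q$ parametrize differentials with divisor $R+\sum\kappa_hp_h$. The standard computation of period coordinates allows the points of $R$ to collide, as follows.

\begin{lemma}\label{lem:period}
The space $\Omega$ is smooth of dimension $\dim Q-g'+1$, and the period map $\Omega\to H^1(C\setminus P^-,P^+;\CC)$ is a submersion.
\end{lemma}

\begin{proof}
The space $\Omega$ is a $\CC^*$-bundle over a subspace of $Q$ cut out by $g'$ equations, so its dimension is at least the stated one. Let $\eta\in\Omega$ and $\mathcal A=\cO(-\sum\kappa_hp_h)$. Contraction with $\eta$ identifies the logarithmic tangent bundle with $\mathcal A(-R)$, and turns the Lie derivative of $\eta$ into $d$. The tangent space at $\eta$ is therefore $\mathbb H^1$ of the first of the complexes
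\[
\mathcal K'=[\mathcal A(-R)\xrightarrow{\,d\,}\mathcal A\otimes\wl]\ \subset\ \mathcal K=[\mathcal A\xrightarrow{\,d\,}\mathcal A\otimes\wl].
\]
The complex $\mathcal K$ is exact at $P^+$, and has the cohomology of a punctured disc at $P^-$. So it computes $H^*(C\setminus P^-,P^+)$, and the inclusion induces the derivative of the period map.

The quotient $\mathcal K/\mathcal K'$ is a skyscraper sheaf in degree $0$. Hence the derivative is surjective, and $\mathbb H^2(\mathcal K')=H^2(C\setminus P^-,P^+)=0$. Stability gives $P^+\cup R\neq\emptyset$, so $\mathbb H^0(\mathcal K')=0$. By Riemann--Roch, $\mathbb H^1(\mathcal K')$ has dimension $2g'-2+n'+r'=\dim Q-g'+1$.
\end{proof}

\section{Tropicalization for covers}

\subsection{Tropical multi-scale maps}
Let $\Gamma$ be the dual graph of a point of $\Qbar$. A vertex $v$ has a genus $g_v$, a valence $n_v$, and a degree $r_v$ of $R$. We write $p_h$ for the special point at a half-edge $h$. Our levels increase with the order of vanishing of $df$, which reverses the convention of~\cite{BCGGM}.

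\begin{definition}\label{def:trop}
A \emph{level graph} is such a graph $\Gamma$, with a surjection $\ell$ from its vertices to $\{0,\dots,L\}$ and a nonzero integer slope $\kappa_h$ on each half-edge, subject to the following conditions.
\begin{enumerate}[(L1)]
\item The $i$th leg has slope $x_i$.
\item Each edge $e$ joins different levels. It has slope $\kappa_e>0$ at its lower end and $-\kappa_e$ at its upper end.
\item At each vertex $v$ the slopes sum to $2g_v-2+n_v-r_v$, and at least one is negative.
\end{enumerate}
A \emph{tropical multi-scale map} is a level graph with real heights $0=\beta_0<\dots<\beta_L$. An edge $e$ from $v$ up to $w$ is given length $(\beta_{\ell(w)}-\beta_{\ell(v)})/\kappa_e$. The heights then define a piecewise linear function $\beta$ with slopes $\kappa_h$.
\end{definition}

The closure of the set of resulting length vectors is a simplicial cone $\sigma_\Gamma\subset\RR_{\geq0}^E$ of dimension $L$, where $E$ is the set of edges.

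\begin{lemma}
The cones $\sigma_\Gamma$ form a fan $\Delta^+$ on $\Qbar$.
\end{lemma}

\begin{proof}
Summing (L3) over the vertices below a given level bounds the slopes, so there are finitely many cones. A face is obtained by merging consecutive levels and contracting the edges between them. The result is a level graph, because a lowest vertex of each contracted subgraph keeps its negative half-edge. Finally, (L1) and (L3) prescribe the Laplacian of $\beta$, so the metric graph determines $\beta$. Thus the relative interiors of the cones are disjoint. The construction is compatible with contractions and automorphisms of dual graphs.
\end{proof}

For each $j<k$, attach the legs of $I_j$ to a new vertex of level $\infty$. Call the resulting graph $\widehat\Gamma$, and let $\widehat\Gamma_{>\lambda}$ be the subgraph spanned by the vertices of level greater than $\lambda$. Two positive half-edges at $v$ are \emph{linked} if they lead into the same connected component of $\widehat\Gamma_{>\ell(v)}$.

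The \emph{local Hurwitz number} $H_v$ counts connected genus $g_v$ covers of $\PP^1$ with the following branching. The profile over $\infty$ consists of the absolute values of the negative slopes at $v$. For each linking class there is one further point, whose profile consists of the slopes in the class, completed by $1$'s. All other branching is simple. We set $H_v=0$ if the slopes in a class sum to more than the degree. Let $\Delta_{g,\bm x}\subset\Delta^+$ consist of the cones for which all $H_v$ are nonzero.

\subsection{Properness}

\begin{proposition}\label{prop:proper}
The closure of $M_g(\bm x)$ in $\Qbar(\Delta^+)$ is proper.
\end{proposition}

\begin{proof}
By the valuative criterion, it suffices to show that the edge lengths of any arc in $\Qbar$ lie in a cone of $\Delta^+$. Let $f$ be the cover on the generic fibre. For each component $C_v$ of the special fibre put $\beta(v)=\ord_{C_v}(df)$.

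We have $\ord_{C_v}(f-c)\leq\beta(v)$ for all $c\in\CC((t))$. Choose $c$ for which this order takes its largest value $m$. Then $t^{-m}(f-c)$ restricts to a nonconstant function $f_v$ on $C_v$. So $m=\beta(v)$, and $t^{-\beta(v)}df$ restricts to $df_v$. Let $\kappa_h$ be the order of $df_v$ at $p_h$, on the normalization. An exact differential has no simple poles, so $\kappa_h\neq0$.

Away from the nodes, the divisor of $df_v$ is the restriction of $R+\sum x_ip_i$. Since $f_v$ has a pole, (L1) and (L3) follow. Near a node $zz'=t^l$, the form $df$ is invertible off $t=0$, and so is a unit times $t^{\beta(v)}z^{\kappa_h}dz/z$. Hence the two slopes are opposite, and $\beta$ changes by $\kappa_hl$ along the edge. Ordering the vertices by $\beta$ gives the required level graph.
\end{proof}

\subsection{Multi-scale maps}
Fix a level graph $\Gamma$ and put $\sigma=\sigma_\Gamma$. Near its stratum, $\Qbar(\Delta^+)$ has analytic charts $V_\Gamma$ which are neighbourhoods of
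\[
V_\Gamma^0=\prod_vQ_v\times O_\sigma\quad\text{in}\quad\prod_vQ_v\times U_\sigma .
\]
Here $Q_v$ is the deformation space of $C_v$ with its special points and its part of $R$. We use the notation $\Omega_v$, $P_v^\pm$ of Lemma~\ref{lem:period}. At a node the universal curve is $z_ez_e'=s_e$, with $z_e$ the coordinate on the lower branch.

Choose a path from level $0$ to level $\lambda$, and let $\tau_\lambda=\prod s_e^{\pm\kappa_e}$ be the product along it, with sign $+$ on ascending edges. This monomial corresponds to the function $\beta_\lambda$ on $\sigma$. So $\tau_{\lambda+1}/\tau_\lambda$ is regular on $U_\sigma$ and vanishes on $O_\sigma$. For an edge from $v$ up to $w$ we have
\begin{equation}\label{eq:ue}
\tau_{\ell(w)}=u_e\,s_e^{\kappa_e}\,\tau_{\ell(v)},
\end{equation}
where $u_e$ is an invertible monomial.

Let $\mathcal L=\cO(-\beta)$ be the invertible fractional ideal on the universal curve with the following local generators: $\tau_{\ell(v)}$ at an ordinary point of $C_v$, then $\tau_{\ell(v)}z^{x_i}$ at a marking $p_i=\{z=0\}$ on $C_v$, and $\tau_{\ell(v)}z_e^{\kappa_e}$ at a node with lower end $v$.

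Let $C_{\geq\lambda}$ be the open subcurve obtained by deleting the components of level less than $\lambda$ and the markings in $I_k$. Near $C_{\geq\lambda}$ we have $\tau_\lambda^{-1}\mathcal L\subset\cO$. After any base change, a section $\eta$ of $\mathcal L\otimes\wl$ therefore gives a section $\eta_\lambda=\tau_\lambda^{-1}\eta$ of $\wl$ near $C_{\geq\lambda}$.

A map from a logarithmic scheme $S$ to $\Qbar(\Delta^+)$ is a logarithmic curve with a divisor $R$, stable as above, and a piecewise linear function $\beta$. On each fibre the values of $\beta$ must be totally ordered, with minimum $0$, and must define a level graph. The sheaf $\mathcal L$ is the line bundle associated with $-\beta$, and $\tau_\lambda$ is a lift of $\beta_\lambda$ to the logarithmic structure of $S$.

\begin{definition}\label{def:ms}
Such a family, over a base $S$ of finite type, is a \emph{multi-scale map} if the following conditions hold.
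\begin{enumerate}[(M1)]
\item Locally on $S$, the line bundle $\mathcal L\otimes\wl(-R)$ has a generator $\eta$.
\item After pullback to any Artinian local scheme finite over $\CC$, and for every level $\lambda$, we have $\eta_\lambda=df_\lambda$ for a holomorphic function $f_\lambda$ on $C_{\geq\lambda}$. For each $j<k$, this function takes a single value on those markings of $I_j$ which lie in $C_{\geq\lambda}$.
\end{enumerate}
\end{definition}

The generator $\eta$ is unique up to a unit on $S$, and neither condition depends on the choices. At a closed point, let $\eta_v$ be the restriction of $\eta_{\ell(v)}$ to $C_v$. The form $\eta_\lambda$ vanishes on the components above level $\lambda$, so there (M2) takes the following form.
\begin{itemize}
\item[$(*)$] There are rational functions $f_v$ with $df_v=\eta_v$ such that, among the positive half-edges $h$ on any level $\lambda$, the value $f_v(p_h)$ depends only on the component of $\widehat\Gamma_{>\lambda}$ into which $h$ leads.
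\end{itemize}

\section{Tropical compactification}

We analyze conditions (M1) and (M2) in turn, and then prove Theorem~\ref{thm:main}.

\subsection{Gluing differentials}
By (L3), the bundle $\mathcal L\otimes\wl(-R)$ has degree zero on every component. It defines a section of the generalized Jacobian, which is separated and smooth of relative dimension $g$. So (M1) defines a closed subspace $W\subset V_\Gamma$, locally cut out by $g$ equations. Put $W^0=W\cap V_\Gamma^0$. Let $(\CC^*)^{L+1}$ act on $\prod\Omega_v$ by rescaling each level.

\begin{proposition}\label{prop:glue}
The map $W^0\to(\prod_v\Omega_v)/(\CC^*)^{L+1}$ given by $\eta\mapsto(\eta_v)$ is finite, \'etale and surjective. In particular, $W^0$ is smooth of codimension $g$ in $V_\Gamma^0$.
\end{proposition}

\begin{proof}
Over $V_\Gamma^0$, a generator $\eta$ is a collection $(\eta_v)\in\prod\Omega_v$ which glues at the nodes. For an edge $e$ from $v$ up to $w$, let the leading terms of $\eta_v$ and $\eta_w$ be
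\[
a_e\,z_e^{\kappa_e}\frac{dz_e}{z_e}\qquad\text{and}\qquad a_e'\,(z_e')^{-\kappa_e}\frac{dz'_e}{z'_e}.
\]
By~\eqref{eq:ue}, the gluing condition is $-a_e/a_e'=u_e$.

Rescaling the levels changes $(-a_e/a'_e)_e$ by an element of a subtorus $G\subset(\CC^*)^E$. As $\Gamma$ is connected, $G$ is the quotient of $(\CC^*)^{L+1}$ by the diagonal. Our map is therefore a base change of the homomorphism
\[
(u_e):O_\sigma\longrightarrow(\CC^*)^E/G.
\]
By~\eqref{eq:ue}, its composite with $\TT\to O_\sigma$ is $(s_e)\mapsto(s_e^{-\kappa_e})$, which is surjective. Both tori have dimension $|E|-L$, so it is an isogeny. If $\Gamma$ has $\nu$ vertices, Lemma~\ref{lem:period} now shows that $W^0$ is smooth of codimension $\sum g_v+|E|-\nu+1=g$.
\end{proof}

\subsection{Period functions}
Fix $b\in W^0$, with curve $C$, and a generator $\eta$ over a neighbourhood of $b$ in $W$. At a node of $C_{\geq\lambda}$, expansion in $z_e$ and $z_e'$ gives
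\[
\eta_\lambda=\rho_{\lambda,e}\frac{dz_e}{z_e}+dG_{\lambda,e},
\]
where $\rho_{\lambda,e}$ is a function on $W$ and $G_{\lambda,e}$ is holomorphic.

Call a rational $1$-chain in $C_{\geq\lambda}$ \emph{admissible} if its boundary is supported on the markings and has degree zero on each $I_j$. Cut such a chain $\gamma$ into short paths at smooth points. Extend the cut points to sections over $W$, using the marked sections at the markings. Add up the increments of local primitives of $\eta_\lambda$ along these paths, using $G_{\lambda,e}$ at the nodes. The result is a germ of a holomorphic function $\Pi_\lambda(\gamma)$ on $W$. It has the following properties.
\begin{enumerate}[(P1)]
\item An Artinian family in $W$ supported at $b$ satisfies (M2) if and only if all $\rho_{\lambda,e}$ and all $\Pi_\lambda(\gamma)$ vanish on it.
\item On a smooth fibre, $2\pi i\,\tau_\lambda\rho_{\lambda,e}$ is the period of $\eta$ on the vanishing cycle of $e$. If this is zero for each node crossed by $\gamma$, then $\tau_\lambda\Pi_\lambda(\gamma)$ is the integral of $\eta$ over a lift of $\gamma$.
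\item On $W^0$, the function $\Pi_\lambda(\gamma)$ is the integral of the forms $\eta_v$ over the part of $\gamma$ on level $\lambda$.
\end{enumerate}
For (P1), the $\rho_{\lambda,e}$ are the obstructions to local primitives. These are unique up to functions from the base, so the $\Pi_\lambda(\gamma)$ are the obstructions to gluing them with the required values. Property (P2) is immediate. Property (P3) holds because $\tau_{\lambda+1}/\tau_\lambda$ vanishes on $W^0$.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Ybar$ be the closure of $Y=M_g(\bm x)$ in $\Qbar(\Delta^+)$. In each chart it lies in $W$. On $Y$, the form $\eta$ is a multiple of $df$. So by (P2) all the functions $\rho_{\lambda,e}$ and $\Pi_\lambda(\gamma)$ vanish on $Y$, and hence on $\Ybar$. By (P1), every family in $\Ybar$ is a multi-scale map.

Conversely, let $b\in W^0$ be a multi-scale map. The level $\lambda$ parts of the admissible chains in $C_{\geq\lambda}$ form a subspace
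\[
\Lambda_\lambda\subset\bigoplus_{\ell(v)=\lambda}H_1(C_v\setminus P_v^-,P_v^+;\mathbb Q).
\]
For each $v$ on level $\lambda$, take small circles around all but one of the points of $P_v^-$. These are independent in $\Lambda_\lambda$. Complete them to a list of admissible chains $\gamma_{\lambda,a}$ giving a basis of $\Lambda_\lambda$. Let $N\subset W$ be the germ at $b$ cut out by all the $\Pi_\lambda(\gamma_{\lambda,a})$.

By Lemma~\ref{lem:period}, the corresponding periods have independent differentials on $\prod\Omega_v$. Their common zero locus is invariant under rescaling the levels. By (P3) and Proposition~\ref{prop:glue}, the space $N\cap V_\Gamma^0$ is smooth of codimension $g+\sum\dim\Lambda_\lambda$ in $V_\Gamma^0$. This is the number of equations of $N$ in $V_\Gamma$, so $N$ is transverse.

We claim that each smooth fibre $C'$ over $N$ belongs to $Y$. We first show, by descending induction on the level, that $\eta$ has period zero on all vanishing cycles and around all poles. Cut $C'$ along the vanishing cycles, and consider the piece belonging to $v$. The periods at $P_v^+$ vanish by induction, or because $\eta$ is regular at a marking. The periods at all but one point of $P_v^-$ vanish by the choice of equations. The last vanishes by Stokes' theorem.

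Integration of $\eta$ therefore descends, along the collapsing map $C'\to C$, to a linear form on $H_1(C_{\geq0},\{p_i:x_i>0\};\mathbb Q)$. By (P2), it vanishes on each $\gamma_{\lambda,a}$. These chains span the admissible classes. Indeed, from an admissible chain in $C_{\geq\lambda}$ we may subtract a combination of the $\gamma_{\lambda,a}$ to make its image in $\Lambda_\lambda$ zero. Its part on each $C_v$ of level $\lambda$ is then a cycle that bounds in $C_v\setminus P_v^-$. What remains is homologous to an admissible chain in $C_{\geq\lambda+1}$, and we repeat.

Thus $\eta=df$ for a rational function $f$ on $C'$ which is constant on each $I_j$. From the poles of $\eta$ we see that $f$ has degree $d$. The markings of $I_j$ have total multiplicity $d$, so they form a complete fibre. This proves the claim.

Since $N$ is reduced with dense interior, the claim gives $N\subset\Ybar$. The first paragraph gives the opposite inclusion, so $N$ is the germ of $\Ybar$ at $b$. Hence $\Ybar$ is transverse. By (P1), every Artinian multi-scale map supported at $b$ factors through $N$. So every multi-scale map factors through $\Ybar$, which therefore represents the moduli problem. It is proper by Proposition~\ref{prop:proper}.

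It remains to find the strata that $\Ybar$ meets. By Proposition~\ref{prop:glue}, it meets the stratum of $\Gamma$ if and only if there are curves $C_v$ with functions $f_v$ that have the orders prescribed by $\Gamma$ and satisfy $(*)$. Suppose that all $H_v$ are nonzero. Assign distinct values to the components of each $\widehat\Gamma_{>\lambda}$, and choose covers $f_v$ with these values as the distinguished branch points. They satisfy $(*)$.

Conversely, given $f_v$, alter it in small discs around the points of $P_v^+$ and around its unmarked ramification points. We can make different linking classes take different values, and make all the remaining branching simple and over new points. Hence $H_v\neq0$. Thus $\Ybar$ meets exactly the strata of $\Delta_{g,\bm x}$. By transversality this set of cones is closed under taking faces, so it is a fan. \qed

\section{Forgetting the ramification divisor}

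In this section the ambient space is $\Mbar_{g,n}$.

\subsection{The obstruction}

\begin{proposition}\label{prop:neg}
If a cover of type $\bm x$ and genus $g-2$ has an unmarked point of index at least $3$, then $M_g(\bm x)$ is not sch\"on in $M_{g,n}$.
\end{proposition}

\begin{proof}
Let $\Ybar$ be the closure of $M_g(\bm x)$ in $\Mbar_{g,n}$, and $m=r+k-3$ its dimension. Let $\partial=M_{g-2,n+1}\times M_{2,1}$ be the open boundary stratum of curves with an unmarked tail of genus $2$.

Let $f':C'\to\PP^1$ be a genus $g-2$ cover of type $\bm x$ with an unmarked point $p'$ of index $\kappa$. Let $(C'',p'')\in M_{2,1}$ carry a function $f''$ with polar divisor $\kappa p''$. Put $C'$ on level $0$ and $C''$ on level $1$. By Proposition~\ref{prop:glue} and $(*)$, the pair $(df',df'')$ comes from a multi-scale map. By Theorem~\ref{thm:main}, the curve $C'\cup_{p'\sim p''}C''$ lies in $\Ybar\cap\partial$.

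We apply this in two ways. For $\kappa=2$, take $p''$ to be a Weierstrass point. The covers $f'$ vary in dimension $m-4$ and the tails in dimension $3$. For $\kappa=3$, take $p''$ to be any other point. By hypothesis and perturbation, there is a cover $f'_0$ with one unmarked point $p'_0$ of index $3$, and otherwise simple residual branching. Such covers vary in dimension $m-5$, and the tails in dimension $4$.

Both families have dimension $m-1$, so their closures are unions of components of $\Ybar\cap\partial$. They share no component, because of the Weierstrass condition. Both contain the curve obtained by attaching a tail to $p'_0$ at a Weierstrass point, since $p'_0$ is a limit of simple ramification points. Hence $\Ybar\cap\partial$ is singular.

If the closure of $M_g(\bm x)$ in $\Mbar_{g,n}(\Delta)$ is proper, then $\Delta$ contains the ray of $\partial$. In that case $\Mbar_{g,n}(\Delta)\to\Mbar_{g,n}$ is an isomorphism over $M_{g,n}\cup\partial$, so the closure is not transverse.
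\end{proof}

In $\Mbar_g(\bm x)$ these two components belong to different rays, which are told apart by the degree of $R$ on the tail.

\subsection{Deformations of logarithmic maps}
Let $Y$ be $M_g(\bm x)$ or $M_g(\bm x;\bm q)$. Let $y$ be an arc, with stable curve $\mathcal C\to\Spec A$ and special fibre $C$. We give $A$-algebras the logarithmic structure generated by $t$. Since $\Mbar_{g,n}$ represents stable logarithmic curves~\cite{Kato}, the ring $B=B_y$ prorepresents the logarithmic deformations of $C$.

For $k=2$, take $q_1=0$, and let the target $\mathcal T$ be the logarithmic multiplicative group over a point $\mathcal S$. A map to $\mathcal T$ is a section of the groupified logarithmic structure, and $f$ defines such a section on $\mathcal C$. For $k\geq3$, let $\mathcal T\to\mathcal S$ be $\Mbar_{0,k+1}\to\Mbar_{0,k}$, or its fibre over $\bm q$.

In the latter case too, $f$ extends to a logarithmic map $\mathcal C\to\mathcal T$. To see this, extend $A$ and choose a pointed nodal model on which $f$ extends. On a component that is not contracted, every preimage of a special point is special. Otherwise the local coordinate at that special point would pull back to a function invertible in codimension one, and hence to a unit. So the unstable components are contracted by $f$, and $f$ descends to $\mathcal C$.

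Let $D$ be the deformation functor of the logarithmic map $f:C\to\mathcal T$, with varying source and varying point of $\mathcal S$. For $k=2$ we take $f$ up to scalar.

\begin{lemma}\label{lem:D}
The functor $D$ is prorepresented by a closed subscheme of $\Spec B$, which agrees with the preimage of $Y$ where $t\neq0$. Thus $Y_y$ is the largest $A$-flat closed subscheme of $D$.
\end{lemma}

\begin{proof}
For $k=2$, let $\chi$ be the coordinate on $\mathcal T$. For $k\geq3$, recall that $\Mbar_{0,k+1}$ is a transverse closed subvariety of a smooth toric variety for its intrinsic torus~\cite{Tev,GM}. The characters of this torus are the degree zero monomials in the differences of $z,q_1,\dots,q_{k-1}$. Let $\chi$ run through a basis consisting of functions of the form $(z-q_j)/(q_a-q_j)$.

Each $f^*\chi$ is locally a monomial times a unit. The same monomials define a Cartier divisor on the universal curve over $B$, and a deformation of $f^*\chi$ is a trivialization of its line bundle. These trivializations exist exactly over a closed subscheme $D'\subset\Spec B$, and are unique up to scalar. For $k=2$ we have $D=D'$.

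For $k\geq3$, the scalar is fixed by requiring $(z-q_j)/(q_a-q_j)$ to equal $1$ at a chosen marking of $I_a$. The resulting sections define a map from the curve over $D'$ to the toric variety. Then $D\subset D'$ is the closed subscheme over which this map factors through $\mathcal T$. The composite to $\mathcal S$ is automatically constant on fibres, since it is constant on $C$. Where $t\neq0$, the Cartier divisors are the differences of the prescribed fibres, and these conditions define $Y$.
\end{proof}

Let $Z$ be a connected component of the zero locus in $C$ of the logarithmic derivative of $f$. It is a point or a subcurve, and contains no marking. Choose a logarithmic coordinate $z$ on $\mathcal T$ near the image of $Z$, so that $d\log z$ generates the relative logarithmic differentials. The slopes of $f^*z$ at the nodes in $Z$ are residues of $d\log f^*z$, so they vanish. Thus near $Z$ we have $f^*z=t^\mu\phi$, where $\phi$ is a unit, equal to a constant $c$ on $Z$.

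An analytic neighbourhood of $Z$ is the union of $Z$ and finitely many discs, on which $\phi=c+\zeta_a^{\delta_a}$. Enlarge each disc to the projective line $\PP_a$ with coordinate $\zeta_a$, and mark the zeros and the pole of $\phi$ on it. We obtain a stable logarithmic curve $C_Z$ with a map $\phi$ to the logarithmic multiplicative group. Its genus, degree and type are
\[
g_Z=h^1(\cO_Z),\qquad d_Z=\sum_a\delta_a,\qquad \bm x_Z=(1,\dots,1,-\delta_1,-\delta_2,\dots).
\]
Let $D_Z$ be its deformation scheme, constructed as in Lemma~\ref{lem:D}.

\begin{proposition}\label{prop:local}
The formal schemes $D$ and $\prod_ZD_Z$ become isomorphic after each is multiplied by a formal affine space over $A$. Consequently $y$ induces arcs $y_Z$ in $M_{g_Z}(\bm x_Z)$, and $Y_y$ is formally smooth over $A$ if every $M_{g_Z}(\bm x_Z)_{y_Z}$ is.
\end{proposition}

\begin{proof}
Deformations over Artinian rings may be computed in the analytic topology. The logarithmic deformations of the point of $\mathcal S$ form a formal affine space. Fix one of them. Away from the sets $Z$ the map $f$ is logarithmically \'etale, so there the pair $(C,f)$ has a deformation that is unique up to unique isomorphism. A deformation of $(C,f)$ is therefore an independent choice of a deformation of its germ along each $Z$.

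Such a choice is a logarithmic deformation of the germ of $C$ together with a lift of the function $\phi$. It does not involve $\mathcal S$. The same description applies to $(C_Z,\phi)$, whose derivative vanishes only on $Z$. Taking a map up to scalar removes one factor $\widehat{\mathbb G}_m$. This proves the first statement. The second follows from Lemma~\ref{lem:D}, since passing to the largest flat closed subscheme commutes with products.
\end{proof}

\subsection{The local factors}

\begin{proposition}\label{prop:factors}
If $g_Z\leq1$ or $d_Z\leq2$, then $M_{g_Z}(\bm x_Z)_{y_Z}$ is formally smooth over $A$.
\end{proposition}

\begin{proof}
We drop the subscript $Z$ from $\bm x$ and $y$, and write $Y=M_{g_Z}(\bm x)$ and $B=B_y$. If $g_Z=0$, then $Y$ is the whole moduli space of curves, and $Y_y=\Spec B$.

\emph{Genus one.} In the universal curve over $B$, contract the rational trees attached to the minimal genus $1$ subcurve. Each $\PP_a$ goes to a smooth point. Let $\xi_a$ be a formal primitive, at that point, of a fixed generator of the relative dualizing sheaf. The weights $x_i$ on each $\PP_a$ sum to zero. By Abel's theorem, the logarithm of the class of $\sum x_ip_i$ in the formal group of the Jacobian is
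\[
\Phi=\sum_a\sum_{p_i\in\PP_a}x_i\,\xi_a(p_i)\in B.
\]
So $\Phi$ cuts out the preimage of $Y$ where $t\neq0$.

Let $l_a$ be the distance in the tropical curve from the genus $1$ subcurve to $\PP_a$, and let $l=\min l_a$. For a marking $p_i$ on $\PP_a$, the function $t^{-l_a}(\xi_a-\xi_a(p_i))$ is regular along the complement of the node in $\PP_a$, and restricts to an affine coordinate there. Hence $\Phi\in t^lB$.

Now start from $y$, choose $a$ with $l_a=l$, and move one simple zero on $\PP_a$ by $\epsilon$ in this coordinate. This defines a map $B\to A[[\epsilon]]$ sending $\Phi/t^l$ to $\epsilon$. So $\Phi/t^l$ is part of a system of coordinates for $B$ over $A$, and its zero scheme is $Y_y$.

\emph{Degree two.} Let $g_Z\geq2$. Since the arc $y$ exists, $d_Z\neq 1$, so $d_Z=2$. The automorphisms of the logarithmic curve $C_Z$, allowed to permute the markings, form a finite group. It acts $A$-linearly on $B$ and on the universal curve. As we are in characteristic $0$, the fixed scheme of each element is formally smooth over $A$.

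The covering involution of $y$ extends to the stable model, and gives an element $\iota$ of this group. It acts by $-1$ on $H^0(C_Z,\omega)$, and hence on the Hodge bundle over its fixed scheme. The smooth curves there have rational quotient, and the two prescribed divisors are fibres of the quotient map. So the fixed scheme of $\iota$ lies in $Y_y$.

Let $y'$ be another point of $Y_y$ over a finite extension of $A$. Extend scalars, and let $\iota'$ be its involution. Then $\iota\iota'$ has finite order and acts trivially on $H^0(C_Z,\omega)$. Choose an $A$-point of its fixed scheme. The generic fibre is a smooth curve of genus at least $2$, and $\iota\iota'$ acts trivially on its holomorphic differentials. So $\iota\iota'$ is the identity there, and hence on $C_Z$. Thus $y'$ is fixed by $\iota$. Such points are dense in the reduced scheme $Y_y$, which is therefore the fixed scheme of $\iota$.
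\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
One direction is Proposition~\ref{prop:neg}. For the other, suppose that $M_g(\bm x)$ is not sch\"on. By Lemma~\ref{lem:crit} and Propositions~\ref{prop:local} and~\ref{prop:factors}, some convergent arc has a component $Z$ with $g_Z\geq2$ and $d_Z\geq3$.

For $0<|t|\ll\epsilon\ll1$, the set $|t^{-\mu}z-c|\leq\epsilon$ is a disc in the target which avoids the points $q_j$. One component of its preimage is the smoothing of a neighbourhood of $Z$. It has genus $g_Z$, and its boundary circles have degrees $\delta_a$.

We construct another connected cover of the disc with the same boundary. Choose distinct nonzero numbers $b_a$, and restrict the function
\[
\zeta^{d_Z}\Big/\prod_a(\zeta-b_a)^{\delta_a}
\]
to the preimage of a large disc. Then add $g_Z-2$ handles, using pairs of simple branch points. Substituting this for the original component gives a cover of type $\bm x$ and genus $g-2$, with an unmarked point of index $d_Z\geq3$. This proves the criterion.

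Now let $k=2$. We must decide when a cover of genus $g'=g-2\geq0$ has an unmarked point of index at least $3$. Clearly $d\geq3$ is necessary.

\emph{The case $g'=0$.} We need $n\geq4$, since there are $n-2$ residual ramification points. If $\bm x=(a,a,-a,-a)$, then $f$ is the $a$th power of a function of degree $2$, and there is no such point. We show that one exists in all other cases.

The function $\prod(z-p_i)^{x_i}$ has index at least $3$ at $\infty$ exactly when $\sum x_ip_i=\sum x_ip_i^2=0$. The quadratic form $\sum x_ip_i^2$ is nondegenerate on the $(n-2)$-dimensional space $\{\sum x_ip_i=0\}/\CC(1,\dots,1)$. For $n\geq5$, its zero locus is irreducible and lies in no hyperplane, so it contains a vector with distinct coordinates.

For $n=4$ there are two isotropic lines. Suppose that one of them has a repeated coordinate. By the Vandermonde determinant, the weights $x_i$ sum to zero over each of its distinct coordinate values. So the line comes from a division of $\bm x$ into two pairs of opposite entries. There are two such divisions only if $\bm x$ is a permutation of $(a,a,-a,-a)$.

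\emph{The case $g'\geq1$.} We show that $d\geq3$ suffices. By adding handles, we may assume $g'=1$. If $n\geq3$, take a genus $0$ cover with a simple residual branch point, and factor its transposition as a $3$-cycle times a transposition. If $n=2$, use the fact that the product of $(1\,2\,\cdots\,d)$ and $(1\,2\,3)$ is a $d$-cycle. \qed

\section{Applications}

We now compare our compactifications with spaces of relative stable maps. In this section, either $k=2$ and $Y=M_g(\bm x)$, or $k\geq3$ and $Y=M_0(\bm x;\bm q)$. Let $\Mbar^{\rel}$ be the corresponding proper coarse space of relative stable maps~\cite{Li,GV}. The target is rubber for $k=2$, and otherwise expands independently at each $q_j$.

\subsection{Extending the map}

\begin{lemma}\label{lem:extend}
Let $\Ybar\to\Mbar_{g,n}$ be a toroidal compactification of $Y$. Suppose that, for each closed point $b$, the limits in $\Mbar^{\rel}$ of all arcs through $b$ induce the same combinatorial type on the dual graph at $b$. Then the identity of $Y$ extends to a morphism from the coarse space of $\Ybar$ to $\Mbar^{\rel}$.
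\end{lemma}

\begin{proof}
We show that the limit depends only on $b$. The closure of the graph is then bijective over a normal space, and Zariski's main theorem applies.

The stabilized source is determined by $b$, and the trivial bubbles are determined by the type. Consider the stable components $C_v$ over one component of the target. Up to an automorphism of that component, the limit map on them is the limit of $\psi=(f-q_j)/(f(a)-q_j)$, for a suitable $j<k$. Here $a$ is a local section of the universal curve through a general point of one of these $C_v$. Over the rigid component, take $\psi=f-q_1$ instead.

Near the generic point of $C_v$, the function $\psi$ is invertible away from the boundary, so it is a monomial times a unit. The monomial has order zero along every arc through $b$. So $\psi$ is a unit there, and its restriction to $C_v$ does not depend on the arc.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:res}}
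The stack $\Mbar_g(\bm x)$ is toroidal with simplicial cones. Replacing each $U_\sigma$ by its canonical smooth toric stack gives the first statement.

Let $k=2$, and let $b$ lie in the stratum of $\Gamma$. Near $b$, normalize $f$ by $q_1=0$ and $df=\eta$. On the universal curve, $f$ is locally a monomial times a unit. So the slopes of the tropical map $\alpha(v)=\ord_{C_v}(f)$ are the same for all arcs through $b$, and each $\alpha(v)$ is a linear function on $\sigma_\Gamma$.

Fix an arc. If $t^{-\alpha(v)}f$ is nonconstant on $C_v$, then $\alpha(v)=\beta(v)$. If it is constant, then $v$ has no legs, and $\alpha$ has the same value at all neighbours of $v$. As $\Gamma$ is connected and has legs, every $\alpha(v)$ equals some height $\beta_\lambda$.

By transversality, every rational ray in the interior of $\sigma_\Gamma$ comes from an arc through $b$. So each $\alpha(v)$ equals some $\beta_\lambda$ identically on $\sigma_\Gamma$. The ordering of the $\alpha(v)$ is therefore independent of the arc, and Lemma~\ref{lem:extend} applies. \qed

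\subsection{Proof of Theorem~\ref{thm:zero}}
The tropical relative stable maps of a fixed type form a simplicial cone. Its coordinates are the lengths of the bounded edges of the target and of the contracted edges of the source.

As in~\cite{CMR}, stabilization of the source maps the union of these cones injectively to $M_{0,n}^{\trop}$. Indeed, the metric tree and $\bm x$ determine the tropicalizations of the functions $f-q_j$ up to additive constants. For $k=2$ the constant is immaterial. For $k\geq3$ the constants are fixed by the condition that the image be the tropical line with its vertex at the origin. Stability then determines the subdivisions of source and target. So the cones form a fan. Let $\Sigma_{\bm x}$ consist of those whose types occur in $\Mbar^{\rel}$.

Take a relative stable map and a sufficiently divisible integral point in the interior of its cone. Smooth the target over $A$ with the given edge lengths. By predeformability, the map lifts to a logarithmic map with the given source lengths. The obstructions to deforming the source and the map lie in $H^1$ of the cokernel of the logarithmic derivative. Up to a subsheaf of finite length, this cokernel is the structure sheaf of the contracted subcurve, so its $H^1$ vanishes in genus $0$.

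Hence the map is the limit of an arc with the prescribed edge lengths. It follows that $Y$ is dense in $\Mbar^{\rel}$, and that $\Sigma_{\bm x}$ has support $\trop(Y)$. Every rational ray of $\trop(Y)$ comes from an arc, whose limit has the corresponding type. So $\Sigma_{\bm x}$ is closed under taking faces.

All the $g_Z$ are zero. So $Y$ is sch\"on in $\Mbar_{0,n}$, by Lemma~\ref{lem:crit} and Propositions~\ref{prop:local} and~\ref{prop:factors}. The variety $\Mbar_{0,n}$ is transverse in the smooth toric variety with fan $M_{0,n}^{\trop}$~\cite{Tev,GM}, so $Y$ is sch\"on in the torus.

By \cite[Theorem 1.5]{LQ}, every fan supported on the tropicalization of a sch\"on variety gives a sch\"on tropical compactification. We apply this to each component of $Y$, whose tropicalization is a subfan of $\Sigma_{\bm x}$ by balancing. The closures of the components are disjoint, since by \cite[Proposition 2.5]{Tev} this can be checked after refining the fan. Thus the closure $\Ybar\subset X(\Sigma_{\bm x})$ is a sch\"on tropical compactification.

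Lemma~\ref{lem:extend} gives a morphism from the normal variety $\Ybar$ to the normalization of $\Mbar^{\rel}$. To construct its inverse, work in a chart at a relative stable map with cone $\sigma$. Each node parameter of the stabilized source is a product of node parameters of the source. At a node with expansion factor $\kappa>0$, the $\kappa$th power of the parameter is a unit times the parameter of the target node. So every monomial which is nonnegative on $\sigma$ has a positive power that is regular on the chart. It is then regular on the normalization. This gives a morphism from the normalization to $X(\Sigma_{\bm x})$, with image $\Ybar$. The two morphisms are the identity on $Y$, and so are mutually inverse. \qed

\section*{Index of notation}

\noindent
\begin{tabular}{ll}
\hline
$M_g(\bm x)$, $M_g(\bm x;\bm q)$ & covers of type $\bm x$, with moving or fixed relative points\\
$\Qbar$ & pointed nodal curves with a light divisor $R$ of degree $r$\\
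$\Delta^+$ & the fan of all level graphs\\
$\Delta_{g,\bm x}$ & its subfan with nonzero local Hurwitz numbers\\
$\Mbar_g(\bm x)$ & the stack of multi-scale maps\\
$Y_y\subset\Spec B_y$ & the degeneration of $Y$ along an arc $y$\\
$\Mbar^{\rel}$ & the coarse space of relative stable maps\\
$\Sigma_{\bm x}$ & the fan of genus $0$ relative stable maps\\
\hline
\end{tabular}

\end{document}
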